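\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dk}{\delta k}
\newcommand{\dK}{\delta K}
\newcommand{\qed}{\hfill$\Box$}

\title{Recovery of the Phase Function in the\\ Transport Theory of Photoacoustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In photoacoustic tomography, the optical properties of a medium are sought from the energy that light deposits inside it. We study this problem for the stationary transport equation when all boundary illuminations are available. The leading singularities of the data are known to determine one parameter of the phase function at each point. We prove that the data determine the whole scattering kernel $k(x,v'\cdot v)$, together with the absorption and Gr\"uneisen coefficients. This holds in every dimension $n\ge2$ and for smooth coefficients of any size, provided that the attenuation is constant, and the scattering isotropic or absent, in an arbitrarily thin layer along the boundary. No such layer is needed when $k$ is real-analytic in $x$. We also construct two smooth kernels $k(x,v',v)$ with the same data, so that uniqueness fails for general kernels.
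\end{abstract}

\section{Introduction}

A light pulse absorbed by tissue produces a pressure wave that can be recorded outside the body. Photoacoustic imaging exploits this effect in two stages. An acoustic inversion first returns the initial pressure $H=\Upsilon\sigma_aI$, where $\Upsilon$ is the Gr\"uneisen coefficient, $\sigma_a$ the absorption and $I$ the density of photons. An optical inversion must then extract the properties of the medium from $H$. We deal with the second stage, with light governed by the radiative transfer equation. The data are the operator $A$ that sends an illumination to $H$.

This problem was posed by Bal, Jollivet and Jugnon \cite{BJJ}, who took $\Upsilon$ to be known. From the ballistic and single scattering singularities of $A$ they recovered, with stability estimates, the absorption, the total attenuation and one weighted angular average of the scattering kernel. That average fixes the anisotropy factor of a Henyey--Greenstein kernel in dimensions two and three. They noted that their method does not reach the full phase function. Later work added $\Upsilon$ to the unknowns \cite{MR} and treated the linearized problem \cite{HNNR}, nonlinear absorption \cite{LRZ} and reconstruction near the boundary \cite{BKT}. To our knowledge, no uniqueness theorem for these data goes beyond one parameter of the phase function.

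The difficulty is that $I$ is an average over directions. When outgoing photons are resolved in angle, the whole kernel is determined for $n\ge3$ \cite{CS}, and for $n=2$ if it is small \cite{SU03}. It is also determined by acousto-optic data, which retain angular information \cite{ChS}. With averaged boundary data, the phase function is usually prescribed; see e.g.\ \cite{BLM}.

We show that $A$ determines an arbitrary kernel $k(x,v'\cdot v)$ under a condition on the medium near the boundary. By reciprocity, a detector of $I$ acts as an isotropic source, so the problem is dual to the source problem of \cite{SU08}. Our first step continues the data analytically to detectors anywhere in $\R^n$. This is an elementary form of the Holmgren argument used in support theorems \cite{BQ}. The second step is a Fourier estimate in a small cap of a ball that contains the support of the difference of two kernels. The use of small convex caps to absorb lower order terms is borrowed from \cite{UV}. Two further results hold without the condition near the boundary: a boundary determination theorem in the spirit of \cite{KV}, and a counterexample for general kernels.

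Section \ref{sec:main} contains the model, the results and the questions left open. Section \ref{sec:forward} collects estimates for the transport equation, and section \ref{sec:inverse} derives the theorems from them. An oscillatory integral needed for $n=2$ is treated in the appendix.

\section{Setting and main results}\label{sec:main}

\subsection{Transport with internal measurements}

Let $X\subset\R^n$, $n\ge2$, be open, bounded and convex, with $C^1$ boundary and outer normal $\nu$. Put $V=\mathbb S^{n-1}$, $\Gamma_\pm=\{(x,v)\in\pa X\times V:\pm v\cdot\nu(x)>0\}$ and $\tau_-(x,v)=\inf\{t>0:x-tv\notin X\}$. The photon density solves
\begin{equation}\label{eq:T}
Tu:=v\cdot\nabla u+\sigma(x)u-Ku=0\ \text{ in }X\times V,\qquad u=\phi\ \text{ on }\Gamma_-,
\end{equation}
where $Ku(x,v)=\int_Vk(x,v',v)u(x,v')\,dv'$ and $k\ge0$. We set $\sigma_s=\int_Vk\,dv$ and $\sigma_a=\sigma-\sigma_s$. The albedo operator with internal data is
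\[
A\phi=\Upsilon\sigma_a\bar u,\qquad \bar u(x):=\int_Vu(x,v)\,dv .
\]
It is bounded from $L^1(\Gamma_-,|v\cdot\nu|)$ to $L^1(X)$ \cite{BJJ}, so it suffices to consider bounded $\phi$.

We call the medium $(\Upsilon,\sigma,k)$ \emph{regular} if $\Upsilon\in C(\bar X)$ and $\sigma\in C^\infty(\bar X)$, if $k=k(x,v'\cdot v)$ with $\pa_x^\alpha k\in C(\bar X\times[-1,1])$ for all $\alpha$, and if $\Upsilon$ and $\sigma_a$ are positive on $\bar X$. Only continuity is required in the variable $\mu=v'\cdot v$. A tilde marks the objects attached to a second medium. We write $\dk=k-\tilde k$ and $\dK=K-\tilde K$.

\subsection{Information carried by the singularities}

Let $E(x,y)=\exp(-\int_{[x,y]}\sigma)$ and
\[
\sigma_g(x)=k(x,1)+k(x,-1)\quad(n=2),\qquad
\sigma_g(x)=\int_0^\pi k(x,\cos\theta)\sin^{n-3}\theta\,d\theta\quad(n\ge3).
\]
We use the following facts from \cite[Theorems 2.1, 2.2 and Lemmas 3.2, 3.3]{BJJ}. For a regular medium with $\Upsilon=1$, the Schwartz kernel of $A$ at $(x,x',v')\in X\times\Gamma_-$ is $\alpha_0+\alpha_1+\Gamma_2$. Here
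\[
\alpha_0=\sigma_a(x)E(x,x')\,\delta_{x-\tau_-(x,v')v'}(x'),
\]
and the other two terms are functions. Let $\eps$ be the distance from $x$ to the line $x'+\R v'$, and let $\ell=\ln(1/\eps)$ if $n=2$ and $\ell=\eps^{2-n}$ if $n\ge3$. Then $\Gamma_2=o(\ell)$ uniformly as $\eps\to0$. The term $\alpha_1$ is continuous where $\eps>0$. When $x$ approaches a point $x_0\in X$ of the line orthogonally, $\alpha_1/\ell$ tends to $|\nu(x')\cdot v'|E(x_0,x')\sigma_a(x_0)\sigma_g(x_0)$.

\begin{lemma}\label{lem:sing}
If two regular media satisfy $A=\tilde A$, then $\sigma=\tilde\sigma$, $\Upsilon\sigma_a=\tilde\Upsilon\tilde\sigma_a$ and $\sigma_g=\tilde\sigma_g$.
\end{lemma}

Indeed, the singular measures $\Upsilon\alpha_0$ and $\tilde\Upsilon\tilde\alpha_0$ agree. So $\ln(\Upsilon\sigma_a/\tilde\Upsilon\tilde\sigma_a)(x)=\int_{[x',x]}(\sigma-\tilde\sigma)$ for both endpoints $x'$ of any chord through $x$. Differentiating along the chord gives $\sigma-\tilde\sigma=-(\sigma-\tilde\sigma)$, and the first two identities follow. The third comes from the limit of $\alpha_1/\ell$.

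\subsection{Determination of the phase function}

Consider the hypothesis
\begin{itemize}
\item[(H)] in some neighborhood of $\pa X$, $\sigma$ is constant and $k(x,\mu)$ does not depend on $\mu$.
\end{itemize}
It holds, for instance, for a smooth sample surrounded by a homogeneous non-scattering liquid, when $X$ includes a layer of that liquid. The layer may be as thin as we like, and the values of the coefficients in it need not be known.

\begin{theorem}\label{thm:main}
Let $n\ge2$. If two regular media satisfy {\rm(H)} and $A=\tilde A$, then
\[
\Upsilon=\tilde\Upsilon,\quad\sigma_a=\tilde\sigma_a\ \text{ in }X,\qquad k=\tilde k\ \text{ in }X\times[-1,1].
\]
\end{theorem}

The proof is in sections \ref{sec:test} and \ref{sec:proofmain}. There is no smallness assumption and no model for the phase function. By contrast, in the diffusion approximation the Gr\"uneisen, diffusion and absorption coefficients cannot all be found at one wavelength \cite{BR}.

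\subsection{Boundary determination and analytic kernels}

The next result does not use (H).

\begin{theorem}\label{thm:bdry}
Let $\pa X$ be smooth, and let $\Sigma$ be the nonempty open subset of $\pa X$ where all principal curvatures are positive. If two regular media satisfy $A=\tilde A$, then $\pa_x^\alpha\dk=0$ on $\Sigma\times[-1,1]$ for every $\alpha$. In particular, the two media coincide if $k(\cdot,\mu)$ and $\tilde k(\cdot,\mu)$ are real-analytic near $\bar X$ for each $\mu$.
\end{theorem}

It is proved in section \ref{sec:bdry}. Neither $\sigma$ nor $\Upsilon$ has to be analytic.

\subsection{General scattering kernels}

The kernel of $A$ and a general $k(x,v',v)$ both depend on $3n-2$ variables, so one might hope to drop the invariance under rotations. In the generality of \cite{BJJ}, this is impossible.

\begin{theorem}\label{thm:counter}
Let $X$ be the unit ball of $\R^n$, $n\ge2$, let $\Upsilon=1$, and let $\sigma>\sigma_s>0$ be constants. There are distinct nonnegative $k,\tilde k\in C^\infty(\bar X\times V\times V)$ with $\int_Vk\,dv=\int_V\tilde k\,dv=\sigma_s$ and $A=\tilde A$.
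\end{theorem}

The construction is given in section \ref{sec:counter}.

\subsection{Open questions}

The natural full statement is Theorem \ref{thm:main} without (H). We have neither proved nor disproved it. Theorem \ref{thm:bdry} settles it for analytic kernels, and (H) is needed only for the continuation of the data in Lemma \ref{lem:test}. The kernels of Theorem \ref{thm:counter} are anisotropic up to $\pa X$, so the case of general kernels under (H) is also open. Finally, we prove no stability estimate. For the Henyey--Greenstein model with known $\Upsilon$, \cite{BJJ} gives one, under weaker regularity and without (H).

\section{Transport equation and estimates}\label{sec:forward}

In this section the medium is regular. Functions may be complex-valued, and the support of a function of $(x,v)$ means its support in $x$. The operator $K$ maps $L^2(V)$ to $C(V)$, uniformly in $x$. Let
\[
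L_XS(x,v)=\int_0^{\tau_-(x,v)}E(x,x-tv)S(x-tv,v)\,dt,\qquad G_X=(I-L_XK)^{-1}L_X .
\]
The inverse exists because $L_XK$ has norm at most $\max(\sigma_s/\sigma)<1$ on $L^\infty$. The function $w=G_XS$ solves $Tw=S$ with $w|_{\Gamma_-}=0$, and $G_X$ preserves the space $C_b(X\times V)$ of bounded continuous functions.

When $\sigma$ equals a constant $\sigma_\infty$ near $\pa X$, we extend it to $\R^n$ by that constant. We then define $L$ as $L_X$ with $\tau_-$ replaced by $\infty$. Given $\zeta\in C_c^\infty(X)$ with $0\le\zeta\le1$, we put
\[
K_*=\zeta K,\qquad G_*=(I-LK_*)^{-1}L=L+G_*K_*L .
\]
For $\eta\in\R^n$, the operator $G_*^\eta=e^{-i\eta\cdot x}G_*e^{i\eta\cdot x}$ inverts $v\cdot\nabla+i\eta\cdot v+\sigma-K_*$ on $C_b(\R^n\times V)$. Its norm does not depend on $\eta$, and neither do the commutators of $v\cdot\nabla+i\eta\cdot v+\sigma-K_*$ with $\pa_x$, which are bounded. Difference quotients therefore give
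\begin{equation}\label{eq:reg}
\|\pa_x^\alpha G_*^\eta S\|_\infty\le C_\alpha\sum_{\alpha'\le\alpha}\|\pa_x^{\alpha'}S\|_\infty,\qquad\text{uniformly in }\eta .
\end{equation}

We use the bilinear pairing $\langle w,u\rangle=\iint w(x,v)u(x,-v)\,dx\,dv$. The operators $K$, $K_*$, $L$ and $G_*$ are symmetric for it, and
\begin{equation}\label{eq:green}
\langle Tw,u\rangle-\langle w,Tu\rangle=\int_{\pa X\times V}(v\cdot\nu)\,w(x,v)u(x,-v).
\end{equation}
We say that $F\in C_b(X\times V)$ is \emph{non-radiating} if $\langle F,u\rangle=0$ for all solutions of \eqref{eq:T} with bounded $\phi$. By \eqref{eq:green}, $w=G_XF$ then vanishes on $\Gamma_+$ as well as on $\Gamma_-$. Extend $w$ and $F$ by zero, and let $Q=F+Kw-\sigma w$. Then
\begin{equation}\label{eq:Q}
w(x,v)=\int_0^\infty Q(x-tv,v)\,dt=-\int_0^\infty Q(x+tv,v)\,dt .
\end{equation}
By continuity, this holds on every line that meets $X$. On the other lines all terms vanish.

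\begin{lemma}\label{lem:cap}
Let $F$ be non-radiating and $w=G_XF$. Let $\Omega$ be a closed convex set that contains the support of $w$, and let $\Pi$ be a closed half-space. If $D={\rm diam}(\Omega\cap\Pi)\le1/(4\|\sigma\|_\infty)$, then
\begin{equation}\label{eq:cap}
\sup_{\Pi\times V}|w|\le2D\sup_{\Pi\times V}|F| .
\end{equation}
Moreover, the support of $w$ lies in the convex hull of the support of $F$.
\end{lemma}

We need a version of this estimate for Fourier transforms. Write $y=(y',y_n)$, and let a hat denote the Fourier transform in $y'\in\R^{n-1}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_r(y')=\chi(|y'|/r)$. Let $r\le1$, and let $m(y')$ take values in a Banach space, with derivatives of order at most $n$ bounded by $N$ on $\{|y'|\le2r\}$. Then
\begin{equation}\label{eq:mult}
\int\|\widehat{\chi_rm}\|\,d\xi\le CN,\qquad\int\big\|\big(\chi_r(m-m(0))\big)^\wedge\big\|\,d\xi\le CNr .
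\end{equation}
To see this, rescale $y'$ by $r$, which does not change the left sides. The two functions then have $C^n$ norms $O(N)$ and $O(Nr)$ and a fixed support, and $(1+|\xi|)^{-n}$ is integrable on $\R^{n-1}$.

\begin{lemma}\label{lem:fourier}
Suppose that $0\in X$. Let $\Omega=\{|y+Re_n|\le R\}$, $r=\sqrt{2R\eps}$ and
\[
\|F\|_\eps=\sup\{|\hat F(\xi,s,v)|:\ \xi\in\R^{n-1},\ s\ge-\eps,\ v\in V\}.
\]
There is a constant $C$ such that, for all small $\eps$ and all non-radiating $F$ with compact support in $\Omega\cap X$,
\[
|\hat F(\xi,s,e)|\le Cr\|F\|_\eps\qquad\text{if }s\ge-\eps,\quad e=(e',0)\in V,\quad\xi\cdot e'=0 .
\]
\end{lemma}

The next lemma provides isotropic sources that illuminate a point with a prescribed angular profile. Fix $\beta\in C_c^\infty(1,2)$ with $\int\beta=1$.

\begin{lemma}\label{lem:small}
Let $0\in\bar X$, $g\in C^\infty(V)$ and $f_\lambda(x)=\lambda^{-1}\beta(|x|/\lambda)g(-x/|x|)$. As $\lambda\to0$,
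\[
\|Lf_\lambda(0,\cdot)-g\|_\infty\to0,\qquad\|G_*f_\lambda-Lf_\lambda\|_\infty\to0 .
\]
The same holds for $L_X$ and $G_X$, with no condition on $\sigma$, if the $f_\lambda$ are supported in $X$.
\end{lemma}

\begin{lemma}\label{lem:cont}
Let $X_0\subset X$ be compact and convex, with $\sigma=\sigma_\infty$ outside $X_0$. Let $S$ be bounded and supported in $X_0$, and let $z=LS$. If $\bar z=0$ in $X$, then $\bar z=0$ in $\R^n$.
\end{lemma}

For a function $h$ on $[-1,1]$ we write $\|h\|^2=\int_V|h(e\cdot v)|^2dv$, which does not depend on $e\in V$. The last lemma concerns $n=2$, where $v=(\cos\theta,\sin\theta)$. For an amplitude $B(t,\theta)$, $0\le t\le\infty$, put
\begin{gather*}
B^\flat=B-B(\infty,\theta)-\big(B(0,\theta)-B(\infty,\theta)\big)e^{-t^2},\\
[B]=\sup|B(0,\cdot)|+\sup|B(\infty,\cdot)|+\sum_{j=0}^2\sup\,(t^{1/2}+t^{-1/2})\,|(t\pa_t)^jB^\flat| .
\end{gather*}
For $\eta\in\R\setminus\{0\}$ and $a\in C_c^\infty(\R)$, define
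\[
I_\eta[B]a(\theta)=|\eta|^{1/2}\int_0^\infty e^{-i\eta t\cos\theta}a(-t\sin\theta)B(t,\theta)\,dt .
\]

\begin{lemma}\label{lem:osc}
We have $\|I_\eta[B]a\|_{L^2(V)}\le C[B]\,\|a\|_{L^2(\R)}$ with an absolute constant $C$. For each $\eta$ and each $h$ with $\|h\|<\infty$, there are a sign and an $a\in C_c^\infty(\R)$ with $\|a\|_{L^2}=1$ such that
\[
\Big|\int_0^{2\pi}h(\pm\cos\theta)\,I_\eta[1]a(\theta)\,d\theta\Big|\ge\|h\| .
\]
\end{lemma}

Lemma \ref{lem:osc} is proved in the appendix. We prove the other four now.

\paragraph{Proof of Lemma \ref{lem:cap}.}
For $x\in\Pi$, one of the two half-lines in \eqref{eq:Q} stays in $\Pi$. Since $Q=v\cdot\nabla w$ vanishes outside $\Omega$, we get
\[
\sup|w|\le D\big(\sup|F|+2\|\sigma\|_\infty\sup|w|\big),
\]
with suprema over $\Pi\times V$. This gives \eqref{eq:cap}.

Let a closed ball contain the support of $F$, and let $\Omega$ be the smallest concentric ball that contains the support of $w$. Suppose that $\Omega$ is larger. Then all its caps of some fixed small height miss the support of $F$, and $w$ vanishes on them by \eqref{eq:cap}. This contradicts minimality. The convex hull of a compact set is the intersection of the closed balls containing it, so the last claim follows.\qed

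\paragraph{Proof of Lemma \ref{lem:fourier}.}
By Lemma \ref{lem:cap}, $w$ and $Q$ are continuous with compact support in $\Omega\cap X$. The cap $\Omega\cap\{y_n\ge-\eps\}$ lies in $\{|y|\le r\}$. Take $\eps$ so small that $\eps\le r\le1$ and $\{|y|\le3r\}\subset X$. For $-\eps\le y_n\le0$, formula \eqref{eq:Q} gives
\[
w(y,v)=\mp\chi_r(y')\int_0^{4r}Q(y\pm tv,v)\,dt,
\]
where the sign is chosen so that $\pm v_n\ge0$. Indeed $w=\chi_rw$ there, and $y\pm tv\notin\Omega$ when $|y'|\le2r$ and $t>4r$. The translation by $\pm tv$ does not lower the height, and it multiplies $\hat Q$ by a factor of modulus one. Hence $\|w\|_\eps\le Cr\|Q\|_\eps$.

The first bound in \eqref{eq:mult}, applied to $\sigma$ and $k$ at each height, gives $\|Kw-\sigma w\|_\eps\le C\|w\|_\eps$. For small $\eps$ we deduce that $\|w\|_\eps\le Cr\|F\|_\eps$. Finally, $Q(\cdot,e)$ has integral zero on every line of direction $e$, so $\hat Q(\xi,s,e)=0$ when $\xi\cdot e'=0$. Thus $|\hat F(\xi,s,e)|\le\|Kw-\sigma w\|_\eps\le Cr\|F\|_\eps$.\qed

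\paragraph{Proof of Lemma \ref{lem:small}.}
We have $Lf_\lambda(0,v)=g(v)(1+O(\lambda))$. The functions $Lf_\lambda$ are uniformly bounded, and $Lf_\lambda(y,\cdot)$ vanishes outside a set of directions of measure at most $C\min(1,\lambda/|y|)$. Hence $|K_*Lf_\lambda|\le C\min(1,\lambda/|y|)$. The integral of this bound over any chord of $X$ is $O(\lambda|\ln\lambda|)$. It remains to write $G_*f_\lambda-Lf_\lambda=(I-LK_*)^{-1}LK_*Lf_\lambda$. The proof for $L_X$ and $G_X$ is identical.\qed

\paragraph{Proof of Lemma \ref{lem:cont}.}
Choose a compact polytope $\{x:x\cdot\nu_j\le c_j\text{ for all }j\}$ inside $X$ that contains $X_0$ in its interior. For large $N$, the function $\varrho(x)=2\sum_je^{N(x\cdot\nu_j-c_j)}$ is less than $1$ on $X_0$. It is convex and real-analytic, it tends to infinity at infinity, and $\{\varrho\le2\}\subset X$.

Let $\mathcal L$ be the compact set of pairs $(p,v)$, $p\perp v$, such that the line $p+\R v$ meets $X_0$. For $\lambda>1$, let $t_\lambda(p,v)$ be the larger root of $\varrho(p+tv)=\lambda$. By convexity this root is simple. By the implicit function theorem and compactness, $t_\lambda$ extends holomorphically in $\lambda$ near each $\lambda_0>1$, with a neighborhood and a bound that are uniform on $\mathcal L$.

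In $\{\varrho>1\}$, the function $z$ vanishes except on the forward parts of the lines of $\mathcal L$. There $z(p+tv,v)=e^{-\sigma_\infty t}z_0(p,v)$ with $z_0$ bounded. For a polynomial $P$ and $\varphi\in C_c(1,\infty)$, the change of variables $t=t_\lambda$ gives
\begin{gather*}
\int_{\R^n}\bar z\,P\,\varphi(\varrho)\,dx=\int_1^\infty\varphi(\lambda)\Psi(\lambda)\,d\lambda,\\
\Psi(\lambda)=\int_{\mathcal L}z_0(p,v)\,e^{-\sigma_\infty t_\lambda}P(p+t_\lambda v)\,\pa_\lambda t_\lambda\,dp\,dv .
\end{gather*}
The function $\Psi$ is real-analytic on $(1,\infty)$. It vanishes on $(1,2)$ by hypothesis, hence everywhere. So the compactly supported function $\bar z\,\varphi(\varrho)$ is orthogonal to all polynomials, and it is zero.\qed

\section{Derivation of the uniqueness results}\label{sec:inverse}

Consider two regular media with $A=\tilde A$. Let $u$ and $\tilde u$ be their solutions for the same bounded $\phi$, and let $z=u-\tilde u$. By Lemma \ref{lem:sing}, $\sigma=\tilde\sigma$ and
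\begin{equation}\label{eq:z}
\tilde Tz=\dK u,\qquad z|_{\Gamma_-}=0,\qquad\bar z=0\ \text{ in }X .
\end{equation}
We call $\psi$ a \emph{test solution} if $\dK\psi$ is non-radiating for the first medium. Test solutions form a vector space.

\subsection{Construction of test solutions}\label{sec:test}

Assume (H) for both media. Where a kernel is isotropic, $\sigma_g$ determines it. So there is a compact convex set $X_0\subset X$ outside which $\sigma=\sigma_\infty$ and $k=\tilde k$ is independent of $\mu$. Choose $\zeta=1$ on $X_0$, and build $K_*=\zeta\tilde K$ and $G_*$ from the \emph{second} medium. Let $\mathcal P$ be the space of $\psi^0\in C(\R^n;L^2(V))$ whose restriction to $X$ lies in the closure of $\{Lf:f\in C_c(\R^n)\}$ in $L^2(X\times V)$. The sources $f$ do not depend on $v$, but they may lie outside $X$.

\begin{lemma}\label{lem:test}
If $\psi^0\in\mathcal P$, then $\psi=\psi^0+G_*K_*\psi^0$ is a test solution. In particular, so is $G_*f$ for $f\in C_c(\R^n)$.
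\end{lemma}

\begin{proposition}\label{prop:test}
Suppose that $0\in X$. There are constants $C,\Lambda,\eps_0>0$ with the following property. Let $0<\|h\|<\infty$, $|s|\le\eps_0$ and $\xi\in\R^{n-1}$, with $|\xi|\ge\Lambda$ if $n=2$. Then there are $\eta\in\R^{n-1}$, $e=(e',0)\in V$ and a test solution $\psi=e^{i\eta\cdot y'}b$ such that $(\xi+\eta)\cdot e'=0$ and
\begin{gather}
\|\pa_{y'}^\alpha b(y,\cdot)\|_{L^2(V)}\le C\qquad(y\in X,\ |\alpha|\le n),\label{eq:upper}\\
\Big|\int_Vh(e\cdot v)\,b(se_n,v)\,dv\Big|\ge\tfrac12\|h\| .\label{eq:lower}
\end{gather}
\end{proposition}

\paragraph{Proof of Lemma \ref{lem:test}.}
Let $z$ be as in \eqref{eq:z}. Outside $X_0$ we have $\tilde Kz=\tilde k\bar z=0$. So $\tilde Kz=K_*z$, and $S=\dK u+K_*z$ is supported in $X_0$. In $X$ we have $z=LS$, and we extend $z$ to $\R^n$ by this formula. Then $z=G_*\dK u$, and $\bar z=0$ in $\R^n$ by Lemma \ref{lem:cont}. Hence $\langle S,Lf\rangle=\int\bar zf\,dx=0$ for $f\in C_c(\R^n)$, and therefore $\langle S,\psi^0\rangle=0$. By symmetry,
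\[
\langle\dK\psi,u\rangle=\langle\dK u+K_*G_*\dK u,\psi^0\rangle=\langle S,\psi^0\rangle=0 .
\]
Also, $\dK\psi$ is bounded and continuous.\qed

\paragraph{Proof of Proposition \ref{prop:test}.}
We first compensate for the attenuation between the source and the origin. For a parameter $\rho\in(0,1]$, put
\[
\Theta(x)=\int_{[0,x]}\sigma,\qquad W(x)=e^{(1-\chi(|x|/\rho))\Theta(x)},\qquad B(y,t,v)=E(y,y-tv)W(y-tv).
\]
The weight $W$ is smooth. For large $|x|$ we have $\Theta(x)=\sigma_\infty|x|+m(x/|x|)$ with $m$ smooth. Thus, for bounded $y$ and large $t$,
\[
\ln B=\sigma_\infty(|y-tv|-t)+m\Big(\frac{y-tv}{|y-tv|}\Big)-\int_0^\infty(\sigma-\sigma_\infty)(y-t'v)\,dt' ,
\]
which is smooth in $(y,1/t,v)$ up to $1/t=0$. So $B$ is smooth on $\R^n\times[0,\infty]\times V$. At the origin,
\begin{equation}\label{eq:B0}
B(0,t,v)=e^{-\chi(t/\rho)\Theta(-tv)} .
\end{equation}

\medskip\noindent\emph{The case $n\ge3$.}
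Take $\rho=1$ and $\eta=0$, and choose a unit vector $e'\perp\xi$. For $g\in C(V)$, the sources $f_j=g(-x/|x|)\beta(|x|-j)W(x)$ satisfy
\[
Lf_j(y,v)\longrightarrow\psi_g^0(y,v):=g(v)B(y,\infty,v)\qquad(j\to\infty)
\]
uniformly on $X\times V$. By density, $\psi_g^0\in\mathcal P$ for all $g\in L^2(V)$. Let $\psi_g$ be the corresponding test solution. By \eqref{eq:reg}, each $y$-derivative of $\psi_g$ is bounded in $L^2(V)$ by $C\|g\|_{L^2}$ on $X$.

By \eqref{eq:B0}, $\psi_g(0,\cdot)=g+\mathcal Cg$, where $\mathcal Cg=(G_*K_*\psi_g^0)(0,\cdot)$. The operator $\mathcal C$ is bounded from $L^2(V)$ to $C(V)$, so it is Hilbert--Schmidt on $L^2(V)$. By Lemma \ref{lem:small}, the functions $G_*f(0,\cdot)$ with $f\in C_c^\infty(\R^n)$ are dense in $L^2(V)$. Hence there are finitely many $f^{(i)}\in C_c^\infty(\R^n)$ and $g_i\in L^2(V)$ such that the operator $g\mapsto\sum_i(g,g_i)G_*f^{(i)}(0,\cdot)$ is within $1/4$ of $\mathcal C$ in norm.

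Now take $g(v)=\overline{h(e\cdot v)}/\|h\|$, where the bar denotes complex conjugation, and put
\[
b=\psi_g-\sum_i(g,g_i)\,G_*f^{(i)} .
\]
This is a test solution. By \eqref{eq:reg} it satisfies \eqref{eq:upper}, and the same bound holds for $\pa_{y_n}b$. Since $\|b(0,\cdot)-g\|_{L^2}\le1/4$, we have $\|b(se_n,\cdot)-g\|_{L^2}\le1/2$ for $|s|\le\eps_0$, with $\eps_0$ independent of $h$ and $\xi$. This gives \eqref{eq:lower}.

\medskip\noindent\emph{The case $n=2$: the unscattered part.}
Take $\eta=-\xi$, with $|\eta|\ge1$, and write $a_s=a(s+\cdot)$. Lemma \ref{lem:osc} provides $e=\pm e_1$ and $a\in C_c^\infty(\R)$ with $\|a\|_{L^2}=1$ such that
\begin{equation}\label{eq:choice}
\Big|\int_Vh(e\cdot v)\,I_\eta[1]a_s\,dv\Big|\ge\|h\| .
\end{equation}
Let $f(x)=|\eta|^{1/2}e^{i\eta x_1}a(x_2)W(x)$. For $\sin\theta\ne0$ the integral defining $\psi^0=Lf$ is over a bounded interval, and
\[
\psi^0=e^{i\eta y_1}b^0,\qquad b^0(y,\cdot)=I_\eta[B(y,\cdot,\cdot)]\,a_{y_2}.
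\]
The map $y\mapsto B(y,\cdot,\cdot)$ is smooth for the norm $[\,\cdot\,]$. By Lemma \ref{lem:osc}, $b^0$ is continuous in $y$ with values in $L^2(V)$, and it satisfies \eqref{eq:upper} with a constant $C_\rho$ independent of $a$ and $\eta$.

To see that $\psi^0\in\mathcal P$, let $f_j=\chi(|x_1|/j)f\in C_c(\R^2)$. Write $\chi(|x_1|/j)=\int j\gamma(j\tau)e^{i\tau x_1}d\tau$ with $\gamma$ a Schwartz function. Lemma \ref{lem:osc} gives, for $y\in X$,
\[
\|Lf_j(y,\cdot)\|_{L^2(V)}\le C_\rho|\eta|^{1/2}\int j|\gamma(j\tau)|\,|\eta+\tau|^{-1/2}d\tau ,
\]
which is bounded in $j$. Since $Lf_j\to\psi^0$ almost everywhere, the convergence holds weakly in $L^2(X\times V)$. A closed subspace is weakly closed, so $\psi^0\in\mathcal P$.

By \eqref{eq:B0}, $B(0,\cdot,\cdot)-1$ vanishes for $t\ge2\rho$. It is $O(t)$, as are its first two $t\pa_t$ derivatives, uniformly in $\rho$. Hence $[B(0,\cdot,\cdot)-1]\le C\sqrt\rho$, and
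\begin{equation}\label{eq:quarter}
\|b^0(se_2,\cdot)-I_\eta[1]a_s\|_{L^2(V)}\le C\sqrt\rho+C_\rho|s|\le\tfrac14
\end{equation}
once we fix $\rho$, and then $\eps_0$, small enough.

\medskip\noindent\emph{The case $n=2$: the scattered part.}
The test solution of Lemma \ref{lem:test} is $e^{i\eta y_1}b$ with $b=b^0+G_*^{\eta e_1}K_*b^0$. It satisfies \eqref{eq:upper} by \eqref{eq:reg}. We claim that
\begin{equation}\label{eq:scat}
\sup_y\|G_*K_*\psi^0(y,\cdot)\|_{L^2(V)}\to0\quad\text{as }|\eta|\to\infty,\text{ uniformly in }a .
\end{equation}
Choosing $\Lambda$ so that this quantity is at most $1/4$ for $|\eta|\ge\Lambda$, we obtain \eqref{eq:lower} from \eqref{eq:choice} and \eqref{eq:quarter}.

We prove \eqref{eq:scat} by the velocity averaging argument of \cite{GLPS}. Let $\varphi=\zeta\psi^0$, so that $K_*\psi^0=\tilde K\varphi$. Since $v\cdot\nabla\psi^0=f-\sigma\psi^0$, we have in $L^2(\R^2\times V)$
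\[
\|\varphi\|+\|(\pa_1-i\eta)\varphi\|\le C,\qquad\|v\cdot\nabla\varphi\|\le C|\eta|^{1/2}.
\]
Let $\Phi(\omega,v)$ be the Fourier transform of $\varphi$ in both space variables. Its $L^2$ norm over $|\omega|\le|\eta|/2$ is $O(|\eta|^{-1})$. For $|\omega|\ge|\eta|/2$, split $V$ according to whether $|\omega\cdot v|\le|\omega||\eta|^{-1/2}$. The Cauchy--Schwarz inequality gives
\[
\int_V|\Phi(\omega,v)|\,dv\le C|\eta|^{-1/4}\|\Phi(\omega,\cdot)\|_{L^2(V)}+C|\eta|^{-3/4}\|(\omega\cdot v)\Phi(\omega,\cdot)\|_{L^2(V)} .
\]
So each angular Fourier coefficient of $\varphi$ is $O(|\eta|^{-1/4})$ in $L^2(\R^2)$.

The functions $\theta\mapsto\tilde k(x,\cos\theta)$, $x\in\bar X$, form a compact subset of $L^2(0,2\pi)$. Their Fourier series therefore converge in $L^2$ uniformly in $x$. It follows that $N(x)=\sup_v|\tilde K\varphi(x,v)|$ tends to zero in $L^2(X)$. Since $N$ is also uniformly bounded,
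\[
\|LK_*\psi^0(y,\cdot)\|_{L^1(V)}\le\int_X\frac{N(x)}{|x-y|}\,dx\to0
\]
uniformly in $y$ and $a$. As $LK_*\psi^0$ is uniformly bounded, the same holds in $L^2(V)$. Now \eqref{eq:scat} follows from $G_*=L+G_*K_*L$.\qed

\subsection{The estimate in a cap}\label{sec:proofmain}

\paragraph{Proof of Theorem \ref{thm:main}.}
Suppose that $\dk\ne0$. Its support is a compact subset of $X$. Let $\Omega$ be a closed ball of least radius $R$ that contains it. Some point of the support lies on $\pa\Omega$. After a rigid motion, this point is the origin and $\Omega$ is the ball of Lemma \ref{lem:fourier}. For small $\eps\le\eps_0$, put $r=\sqrt{2R\eps}$ and
\[
M=\sup\{\|\widehat{\dk}(\xi,s,\cdot)\|:\ \xi\in\R^{n-1},\ -\eps\le s\le0\}<\infty .
\]
The constants below do not depend on $\eps$.

Fix $s\in[-\eps,0]$ and $\xi$, with $|\xi|\ge\Lambda$ if $n=2$, and let $h=\widehat{\dk}(\xi,s,\cdot)$. If $h\neq0$, take $\eta$, $e$ and $\psi=e^{i\eta\cdot y'}b$ from Proposition \ref{prop:test}. Then $F=\dK\psi$ is non-radiating, with compact support in $\Omega\cap X$. At each height $s'\ge-\eps$ we have $\dk=\chi_r\dk$, so that
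\[
\hat F(\xi'+\eta,s',v)=\frac1{(2\pi)^{n-1}}\int_{\R^{n-1}}\int_V\widehat{\dk}(\xi'-\omega,s',v\cdot v')\,\widehat{\chi_rb}(\omega,s',v')\,dv'\,d\omega .
\]
The Cauchy--Schwarz inequality in $v'$, with \eqref{eq:upper} and the first bound in \eqref{eq:mult}, gives $\|F\|_\eps\le CM$. Splitting $b(y',s,\cdot)$ into $b(se_n,\cdot)$ and a remainder, and using the second bound in \eqref{eq:mult}, we also get
\[
\Big|\hat F(\xi+\eta,s,e)-\int_Vh(e\cdot v')\,b(se_n,v')\,dv'\Big|\le CrM .
\]
On the other hand, $|\hat F(\xi+\eta,s,e)|\le CrM$ by Lemma \ref{lem:fourier}. With \eqref{eq:lower} this yields
\begin{equation}\label{eq:key}
\|\widehat{\dk}(\xi,s,\cdot)\|\le CrM .
\end{equation}

For $n=2$ it remains to treat $|\xi|<\Lambda$. The second bound in \eqref{eq:mult}, with $m=e^{i(\Lambda-\xi)y_1}$, gives $\|\widehat{\dk}(\xi,s,\cdot)-\widehat{\dk}(\Lambda,s,\cdot)\|\le CrM$. So \eqref{eq:key} holds for all $\xi$ in every dimension, and $M\le CrM$.

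For small $\eps$ this forces $M=0$. Then $\dk$ vanishes near the origin, which lies in its support. This contradiction proves that $k=\tilde k$. Lemma \ref{lem:sing} now gives $\sigma_a=\tilde\sigma_a$ and $\Upsilon=\tilde\Upsilon$.\qed

\subsection{Determination at the boundary}\label{sec:bdry}

\paragraph{Proof of Theorem \ref{thm:bdry}.}
For $f\in C_c(X)$, the function $\psi=\tilde G_Xf$ is a test solution. Indeed, \eqref{eq:z} and \eqref{eq:green} for $\tilde T$ give $\langle\dK u,\psi\rangle=\int\bar zf\,dx=0$. The boundary term vanishes because $z$ and $\psi$ are both zero on $\Gamma_-$.

Let $d$ be the distance to $\pa X$. Suppose that $\dk=d^j\,p(x,\mu)$ near $\Sigma$, with all $x$-derivatives of $p$ continuous up to the boundary. This is true for $j=0$. We show that $p=0$ on $\Sigma\times[-1,1]$. The theorem then follows from Taylor's formula, by induction on $j$.

Take a point of $\Sigma$ as the origin, with $\nu(0)=e_n$. Let $g\in C^\infty(V)$ have compact support in $\{v_n>0\}$. For small $\lambda$, the source $f_\lambda$ of Lemma \ref{lem:small} is supported in $X$. Put $\psi=\tilde G_Xf_\lambda$, $F=\dK\psi$ and $w=G_XF$. The function $L_Xf_\lambda$ is continuous on $\bar X\times V$, so Lemma \ref{lem:small} gives
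\begin{equation}\label{eq:psi}
\lim_{\lambda\to0}\ \limsup_{y\to0}\|\psi(y,\cdot)-g\|_\infty=0 .
\end{equation}

The cap $\bar X\cap\{y_n\ge-\eps\}$ has diameter $O(\eps^{1/2})$, and $d\le\eps$ on it. There $F=O(\eps^j)$, and $w=O(\eps^{j+1/2})$ by \eqref{eq:cap}. Let $\ell_\eps$ be the chord of $X$ through $-\eps e_n$ with direction $e_1$. By \eqref{eq:Q},
\[
\int_{\ell_\eps}F(y,e_1)=\int_{\ell_\eps}(\sigma w-Kw)(y,e_1)=O(\eps^{j+1}).
\]
Since $X$ contains a ball tangent to $\pa X$ at the origin, $\int_{\ell_\eps}d^j\ge c\,\eps^{j+1/2}$ with $c>0$. Moreover $F(y,e_1)=d(y)^j\int_Vp(y,v_1)\psi(y,v)\,dv$. Divide by $\int_{\ell_\eps}d^j$, let $\eps\to0$ and then $\lambda\to0$. By \eqref{eq:psi},
\[
\int_Vp(0,v_1)\,g(v)\,dv=0 .
\]
Thus $p(0,v_1)=0$ on the hemisphere $\{v_n>0\}$, where $v_1$ takes all values in $(-1,1)$. Hence $p(0,\cdot)=0$.

In the analytic case we conclude that $k=\tilde k$, and Lemma \ref{lem:sing} identifies the other coefficients.\qed

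\subsection{Two kernels with the same data}\label{sec:counter}

A uniform line source whose angular profile is odd under reflection of the direction along the line produces no net photon density. Inside a ball the line is only a chord. We arrange for the rays that would reveal its ends to miss the ball.

\paragraph{Proof of Theorem \ref{thm:counter}.}
Let $V_1=\{v\in V:|v-e_1|<0.01\}$ and $V_2=\{v\in V:|v-e_n|\le0.25\}$. Choose a smooth $\kappa\ge0$ on $V$ with integral $\sigma_s$, which vanishes on $V_1$ and is positive on $V_2$. Put $\tilde k(x,v',v)=\kappa(v)$. Let $a\in C_c^\infty(\R^n)$ be real and supported in $\{|x|<0.01\}$, with $a(0)=1$. Write $\pi x=x-(x\cdot v')v'$, and define $k=\tilde k+\dk$ with
\[
\dk(x,v',v)=\eps\,e^{\sigma x\cdot v'}\,a(v'-e_1)\,a(\pi x-\tfrac12e_n)\,a(\pi v-e_n)\,(v\cdot v').
\]
This function is smooth and not identically zero. On its support we have $v'\in V_1$ and $|\pi v|\ge0.99$, so $|v\cdot v'|\le0.15$ and $v\in V_2$. Hence $k\ge0$ for small $\eps>0$. The reflection
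\begin{equation}\label{eq:refl}
v\mapsto v-2(v\cdot v')v'
\end{equation}
fixes $\pi v$ and changes the sign of $\dk$. Therefore $\int_Vk\,dv=\sigma_s$.

Let $\tilde u$ be the solution for $\tilde k$ with bounded data $\phi$. No photon is scattered into $V_1$. So for $v'\in V_1$, the function $e^{\sigma x\cdot v'}\tilde u(x,v')$ depends on $x$ only through $\pi x$. It follows that
\[
\dK\tilde u(x,v)=\int_{V_1}c(\pi x,v')\,a(\pi v-e_n)\,(v\cdot v')\,dv',
\]
where $c(p,v')$ is bounded and vanishes unless $|p-\frac12e_n|<0.01$. For $z=L_X\dK\tilde u$ and $x\in X$,
\begin{equation}\label{eq:zbar}
\bar z(x)=\int_{V_1}\int_V\int_0^{\tau_-(x,v)}e^{-\sigma t}c(\pi x-t\pi v,v')\,a(\pi v-e_n)\,(v\cdot v')\,dt\,dv\,dv'.
\end{equation}

We claim that $\tau_-(x,v)$ may be replaced by $\infty$ here. Suppose that the integrand is nonzero at some $t>0$, and let $y=x-tv$. Then $0.99\,t\le|\pi x|+|\pi y|\le1.51$, so $t\le2$ and $|y\cdot v'|\le1.3$. Hence
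\[
y\cdot v=\pi y\cdot\pi v+(y\cdot v')(v\cdot v')\ge0.48-1.3\times0.15>0 .
\]
This gives $|y|^2=|x|^2-2t\,y\cdot v-t^2<1$. So $y\in X$ and $t<\tau_-(x,v)$, as claimed.

With $\infty$ as the upper limit, the inner integral in \eqref{eq:zbar} is odd under \eqref{eq:refl}. Thus $\bar z=0$, and $\tilde Kz=\kappa\bar z=0$. Also $\dK z=0$, since $z$ vanishes for $v\notin V_2$ and $V_1\cap V_2=\emptyset$. Therefore $u=\tilde u+z$ solves \eqref{eq:T} for $k$ with the same data $\phi$. It has the same angular average as $\tilde u$, and so $A\phi=\tilde A\phi$.\qed

\appendix
\section{An oscillatory integral}

\paragraph{Proof of Lemma \ref{lem:osc}.}
Let $a$ be bounded with compact support. For $0<\theta<\pi$, put $p=\cot\theta$ and $r=t\sin\theta$. Then $|d\theta|=\sin^2\theta\,|dp|$ and
\begin{equation}\label{eq:I1}
I_\eta[1]a(\theta)=\frac{|\eta|^{1/2}}{\sin\theta}\int_0^\infty e^{-i\eta rp}a(-r)\,dr .
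\end{equation}
A similar formula with $a(r)$ holds on the other half-circle. Plancherel's theorem gives
\[
\|I_\eta[1]a\|_{L^2(V)}=\sqrt{2\pi}\,\|a\|_{L^2(\R)} .
\]
For real $\tau$, the same identity holds with the amplitude $t^{i\tau}=|t\sin\theta|^{i\tau}|\sin\theta|^{-i\tau}$, since the first factor can be absorbed in $a$. Next,
\[
e^{-t^2}=e^{-(t\sin\theta)^2}\,(4\pi)^{-1/2}\int e^{-\tau^2/4}e^{-i\tau t\cos\theta}\,d\tau .
\]
So the norm of $I_\eta[e^{-t^2}]$ is at most $C|\eta|^{1/2}\int e^{-\tau^2/4}|\eta+\tau|^{-1/2}d\tau\le C$.

Finally, $B^\flat(e^s,\theta)$ and its first two derivatives in $s$ are bounded by $[B]e^{-|s|/2}$. Fourier inversion in $s$ gives $B^\flat=\int t^{i\tau}c(\tau,\theta)\,d\tau$ with $|c(\tau,\theta)|\le C[B]/(1+\tau^2)$. Bounded functions of $\theta$ act as multipliers on $L^2(V)$. The first claim now follows from Minkowski's inequality.

For the second claim we may assume that $\|h\|>0$. Let $H(p)=h(\cos\theta)\sin\theta$ for $0<\theta<\pi$, so that $\int|H|^2dp=\frac12\|h\|^2$. If $a$ is supported in $(-\infty,0)$, then $I_\eta[1]a$ vanishes on the lower half-circle, and \eqref{eq:I1} gives
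\[
\int_0^{2\pi}h(\pm\cos\theta)\,I_\eta[1]a(\theta)\,d\theta=\int_0^\infty a(-r)\,|\eta|^{1/2}\hat H(\pm\eta r)\,dr .
\]
The squared norms in $L^2(0,\infty)$ of the two functions $|\eta|^{1/2}\hat H(\pm\eta r)$ add up to $\pi\|h\|^2$. One of them thus has norm at least $\sqrt{\pi/2}\,\|h\|>\|h\|$. A suitable $a$ exists because $C_c^\infty(0,\infty)$ is dense in $L^2(0,\infty)$.\qed

\end{document}
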